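# A short proof that the Temperley–Lieb–Jones representations of Thompson's group $F$ have no finite part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiello, Brothier and Conti proved that, for nonzero real parameters, the Temperley–Lieb–Jones representations of $F$ are weakly mixing, have no nonzero coefficient vanishing at infinity, and contain no finite factor representation. We deduce all three statements, for all nonzero complex parameters, from two elementary facts: the vacuum state is recovered by weak limits of group elements, and it is not a trace. The proof needs neither eigenvalue estimates nor the classification of the characters of $F$. Related calculations classify these representations and determine when the vacuum has trivial stabilizer.

## 1. Introduction

Let $\delta\in\{2\cos(\pi/n):n\ge4\}\cup[2,\infty)$, and let $a,b\in\mathbb C$ satisfy
$$\delta(|a|^2+|b|^2)+a\bar b+\bar ab=1. \tag{1}$$
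Jones's construction [J1] attaches to these data a unitary representation $\pi=\pi^\delta_{a,b}$ of $F$ on a Hilbert space $H$, with a cyclic unit vector $\Omega$. Write $\varphi(g)=\langle\pi(g)\Omega,\Omega\rangle$.

For real $a,b$, the following is the main theorem of Aiello, Brothier and Conti [ABC, Theorems 3.5 and 3.9, Proposition 3.8, Remark 3.10].

**Theorem A.**

1. *If $ab\ne0$, no nonzero subrepresentation of $\pi$ generates a finite von Neumann algebra. In particular, $\pi$ has no nonzero finite-dimensional subrepresentation and no component of type $\mathrm I_n$ $(n<\infty)$ or $\mathrm{II}_1$.*
2. *If $ab\neq0$, then for every finite-dimensional subspace $K\subset H$ and every $\varepsilon>0$ there is $\gamma\in F$ such that $|\langle\pi(\gamma)\xi,\eta\rangle|<\varepsilon\|\xi\|\|\eta\|$ for all nonzero $\xi,\eta\in K$.*
3. *For all $a,b$ satisfying (1), the constant $C=\sup_{g\ne e}|\varphi(g)|$ is positive, and*
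$$\limsup_{\gamma\to\infty}|\langle\pi(\gamma)\xi,\eta\rangle|\ \ge\ C\sup_{h\in F}|\langle\pi(h)\xi,\eta\rangle|\qquad(\xi,\eta\in H).$$
*Thus no nonzero coefficient of $\pi$ vanishes at infinity, and $\pi$ is disjoint from the regular representation.*

### Previous work

The only earlier proof that I know is the one in [ABC]. It has three parts.

- For statement 2, it derives a matrix recursion for $\varphi(x_0^n)$ and bounds the eigenvalues in three separate cases.
- For statement 3, it solves the equation $\varphi(x_0)=0$ and treats the exceptional parameters with the chromatic polynomial.
- For statement 1, which it obtains for factor subrepresentations, it combines statements 2 and 3 with the Dudko–Medynets classification of the finite factor representations of $F$ [DM].

The first two parts use that $a,b$ are real.

For a different family, built from trivalent categories, Jones [J2, Theorem 5.1] showed that the shifts of a group element converge weakly to its vacuum coefficient. He used this to distinguish representations. Irreducibility and inequivalence theorems for that family are proved in [J2] and [A].

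### What is new

We replace all three parts of the original proof by one observation. Given Jones's weak limit, **if $ab\neq0$ and any statement of Theorem A failed, then $\varphi$ would be a trace**, meaning that $\varphi(gh)=\varphi(hg)$ for all $g,h$.

The two ingredients have precedents. Lemma 1 is Jones's argument in the present setting, and a version of its finite-level identity occurs in the proof of [ABC, Proposition 3.8]. The values in Lemma 2 were found in [ABC, Proposition 1.1], and the failure of the trace identity was used there to prove faithfulness. We prove both lemmas from the definitions, the second by a shorter calculation.

The whole proof of Theorem A is Section 3. Beyond the construction of $\pi$, it quotes one textbook fact: a nonzero finite von Neumann algebra has a tracial state that is weak-operator continuous on the unit ball [KR, Theorems 7.1.12 and 8.2.8].

We also give short proofs of sharp forms of the other two principal results of [ABC].

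**Theorem B.** *Let $ab\neq0\ne a'b'$. If $\delta'=\delta$ and $(a',b')=(za,zb)$ with $|z|=1$, then $\pi^\delta_{a,b}\cong\pi^{\delta'}_{a',b'}$. Otherwise the two representations are disjoint.*

**Theorem C.** *Let $ab\ne0$. The stabilizer of $\Omega$ is nontrivial if and only if $\delta=\sqrt2$ and either $a=-\sqrt2\,b$ or $b=-\sqrt2\,a$.*

In [ABC], three equivalence classes were distinguished. The stabilizer was studied for the chromatic choice $a=-\delta b$, and was shown to be trivial for $\delta^2>4.63$ and for $\delta^2\in\{3,(5+\sqrt5)/2,4\}$. Theorems B and C answer Questions 3 and 1 of that paper. We do not address its Question 2, on irreducibility.

## 2. Definitions

This section recalls the construction from [J1] and [ABC].

**Diagrams.** Let $\mathrm{TL}(m,n)$ be the span of the Temperley–Lieb diagrams with $m$ bottom and $n$ top points, with loop value $\delta$, modulo null vectors. Products are vertical stacking, $\otimes$ is horizontal juxtaposition, and $*$ is the antilinear top–bottom reflection. We write $1_n$ for $n$ vertical strands. We have $\mathrm{TL}(1,1)=\mathbb C$, and $\langle X,Y\rangle=Y^*X$ is an inner product on $\mathrm{TL}(1,n)$.

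In $\mathrm{TL}(1,3)$ put
$$u=1_1\otimes\cup,\qquad v=\cup\otimes1_1,\qquad R=au+bv.$$
Then $u^*u=v^*v=\delta$ and $u^*v=1$, so (1) says that $R^*R=1$.

**Trees.** Write $\bullet$ for the tree with one leaf, and $[s,t]$ for the binary tree with left subtree $s$ and right subtree $t$. Define
$$\Phi(\bullet)=1_1,\qquad \Phi([s,t])=(\Phi(s)\otimes1_1\otimes\Phi(t))R.$$
For a forest $f=(t_1,\dots,t_n)$, put $\Phi(f)=\Phi(t_1)\otimes1_1\otimes\cdots\otimes1_1\otimes\Phi(t_n)$. These are isometries. If $ft$ denotes $t$ with $f$ grafted on its leaves, then $\Phi(ft)=\Phi(f)\Phi(t)$.

Elements of $F$ are fractions $t/s$ of trees with equally many leaves, subject to $t/s=ft/fs$ and $(t/s)(s/s')=t/s'$.

**The representation.** Let $H_t$ be the space of pairs $(t,X)$, where $X$ is in the span of the $\Phi(s)$ with $s$ having as many leaves as $t$. Identify $(t,X)$ with $(ft,\Phi(f)X)$, and let $H$ be the completion of the directed union of the $H_t$. The action is
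$$\pi(t/s)(s,X)=(t,X).$$
The vacuum is $\Omega=(t,\Phi(t))$, for any $t$. Hence
$$\pi(t/s)\Omega=(t,\Phi(s)),\qquad \varphi(t/s)=\Phi(t)^*\Phi(s). \tag{2}$$

**Reflection.** Left–right reflection of trees defines an automorphism $\sigma$ of $F$. Left–right reflection of diagrams exchanges $u$ and $v$. So (2) gives
$$\varphi_{a,b}\circ\sigma=\varphi_{b,a}. \tag{3}$$

## 3. Proof of Theorem A

For $g\in F$, let $g^{(n)}$ be the rescaled copy of $g$ supported on $[1-2^{-n},1]$.

**Lemma 1.** *If the last leaf of $t$ has depth at most $n$, then*
$$\langle\pi(g^{(n)})\xi,\eta\rangle=\varphi(g)\langle\xi,\eta\rangle\qquad(\xi,\eta\in H_t).$$
*Consequently $\pi(g^{(n)})\to\varphi(g)\,\mathrm{id}_H$ in the weak operator topology.*

*Proof.* After refining $t$, we may assume that the depth is exactly $n$. Write $g=p/q$, $\xi=(t,X)$ and $\eta=(t,Y)$, and let $t$ have $m+1$ leaves. Then $g^{(n)}=t_p/t_q$, where the subscript denotes grafting on the last leaf. Representing $\xi$ in $H_{t_q}$ and $\eta$ in $H_{t_p}$ gives
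$$\langle\pi(g^{(n)})\xi,\eta\rangle=Y^*\big(1_{2m}\otimes\Phi(p)^*\Phi(q)\big)X=\varphi(g)\,Y^*X.$$
The limit follows because $\bigcup_tH_t$ is dense. ∎

Put $y=[\bullet,\bullet]$, $\ell=[y,\bullet]$ and $r=[\bullet,y]$. The standard generators of $F$ are $x_0=\ell/r$ and $x_1=x_0^{(1)}=[\bullet,\ell]/[\bullet,r]$. Set
$$\kappa=(\delta^2-1)|ab|^2,\qquad \lambda=1-\delta|a|^2.$$

**Lemma 2.** *We have*
$$\varphi(x_0)=1-\kappa,\qquad\varphi(x_0x_1)=1-\kappa(1+\lambda),\qquad\varphi(x_1x_0)=(1-\kappa)^2.$$
*If $ab\ne0$, then $\varphi$ is not a trace.*

*Proof.* Define a linear map on $\mathrm{TL}(1,3)$ by
$$T(X)=(R^*\otimes1_2)(1_2\otimes X)R.$$
Splitting the middle leaf gives $x_0=[r,\bullet]/[\bullet,\ell]$, so $x_0x_1=[r,\bullet]/[\bullet,r]$. Since $\Phi(r)=(1_2\otimes R)R$, formula (2) reads
$$\varphi(x_0)=R^*T(R),\qquad\varphi(x_0x_1)=R^*T^2(R).$$

We have $T(u)=R^*R\otimes\cup=u$. Expanding $R^*$ and using (1),
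$$T(v)=(\bar a1_3+\bar b\,vv^*)R=|a|^2u+\lambda v.$$
Thus $w=\delta v-u$ satisfies $T(v)=v-|a|^2w$ and $T(w)=\lambda w$. Therefore
$$T(R)=R-b|a|^2w,\qquad T^2(R)=R-b|a|^2(1+\lambda)w. \tag{4}$$
Since $R^*w=\bar b(\delta^2-1)$, the first two values follow.

Both $\pi(x_0)\Omega$ and $\Omega$ lie in $H_\ell$, and the last leaf of $\ell$ has depth $1$. So Lemma 1 gives $\varphi(x_1x_0)=\varphi(x_0)^2$.

By (1), $|\delta a+b|^2=\delta-(\delta^2-1)|b|^2$. Hence
$$\varphi(x_0x_1)-\varphi(x_1x_0)=\kappa(\delta|a|^2-\kappa)=\kappa\,|a|^2\,|\delta a+b|^2.$$
If $ab\neq0$ and $\varphi$ is a trace, this forces $\delta a+b=0$. By (3), also $a+\delta b=0$. These equations are incompatible with $ab\ne0$, since $\delta>1$. ∎

**Proof of statement 1.** Suppose that a nonzero subrepresentation $\rho$ generates a finite von Neumann algebra, and let $\tau$ be a normal tracial state on it. By Lemma 1,
$$\varphi(g)=\lim_n\tau\big(\rho(g^{(n)})\big).$$
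Each map $g\mapsto g^{(n)}$ is a homomorphism. So $\varphi$ is a pointwise limit of traces, contrary to Lemma 2.

**Proof of statement 2.** If $|\varphi|\equiv1$, then $\pi(g)\Omega=\varphi(g)\Omega$ for every $g$, so $\varphi$ is multiplicative and hence a trace. Thus some $g$ has $|\varphi(g)|<1$.

The weak closure of $\pi(F)$ is stable under left multiplication by $\pi(F)$. By Lemma 1 it is therefore stable under multiplication by $\varphi(g)$, so it contains $0$. After compression to the finite-dimensional space $K$, weak convergence to $0$ is norm convergence.

**Proof of statement 3.** If $ab\neq0$, then $C>0$ because the indicator function of $\{e\}$ is a trace. If $ab=0$, then $C=\varphi(x_0)=1$.

For $g\ne e$ and $h\in F$, the elements $g^{(n)}h$ are distinct, and Lemma 1 gives
$$\langle\pi(g^{(n)}h)\xi,\eta\rangle\longrightarrow\varphi(g)\langle\pi(h)\xi,\eta\rangle.$$
Take absolute values, and then the supremum over $g\neq e$ and $h$. Disjointness follows because every coefficient of the regular representation vanishes at infinity. ∎

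## 4. Proof of Theorem B

Multiplying $R$ by a phase does not change $\varphi$, by (2). Since $\Omega$ is cyclic, it does not change the class of $\pi$.

Conversely, let $V\ne0$ intertwine $\pi^\delta_{a,b}$ and $\pi^{\delta'}_{a',b'}$. Apply the intertwining relation to $g^{(n)}$ and take weak limits, as in [J2]. This gives $\varphi(g)V=\varphi'(g)V$, so $\varphi=\varphi'$. It remains to recover the parameters from $\varphi$.

We need one more value. We have $x_0^2=[\ell,\bullet]/[\bullet,r]$ and
$$(R^*\otimes1_4)(1_4\otimes R)=(1_2\otimes R)(R^*\otimes1_2).$$
So (2) gives $\varphi(x_0^2)=Z^*T(R)$, where $Z=(1_2\otimes R^*)(R\otimes1_2)R$. The mirror image of (4) is $Z=R-a|b|^2w'$, with $w'=\delta u-v$. Since $w'^*R=a(\delta^2-1)$ and $w'^*w=1-\delta^2$, we obtain
$$\varphi(x_0^2)=1-\kappa(2+\bar ab).$$

By this formula and Lemma 2, $\varphi$ determines $\kappa\ne0$, $\lambda$ and $\bar ab$. The numbers $\kappa$ and $\bar ab$ determine $\delta$, and then $\lambda$ determines $|a|$. Finally, $|a|$ and $\bar ab$ determine $(a,b)$ up to a phase. ∎

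This recovers [ABC, Theorem 4.5 and Corollary 4.6]. Indeed, (3) gives $\pi^\delta_{a,b}\circ\sigma\cong\pi^\delta_{b,a}$. For the chromatic choice we have $|a|>|b|$, so $\pi$, $\pi\circ\sigma$ and any $\pi^{\delta'}_{c,c}$ are pairwise disjoint.

At $\delta=\sqrt2$, the chromatic choice gives the quasi-regular representation on $\ell^2(F/\vec F)$ [J1]. It follows that $A=\vec F$ is not commensurable with any conjugate $B$ of $\sigma(\vec F)$. Otherwise the orbit of $(A,B)$ in $F/A\times F/B$ would be a bipartite graph of bounded degree, and its adjacency operator would be a nonzero intertwiner.

## 5. Proof of Theorem C

By (2), $t/s$ fixes $\Omega$ exactly when $\Phi(s)=\Phi(t)$. We recover information about $t$ from $\Phi(t)$ by testing three adjacent strands.

For $X\in\mathrm{TL}(3,3)$, put
$$L(X)=(R^*\otimes1_2)(1_2\otimes X)(R\otimes1_2),\qquad L'(X)=(1_2\otimes R^*)(X\otimes1_2)(1_2\otimes R).$$
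Both maps fix $1_3$. Let $\operatorname{tr}X\in\mathrm{TL}(2,2)$ be $X$ with its first top and bottom points joined around the left.

Expand $R$ and $R^*$ in $L(X)$. The $(u,u)$ term is $|a|^2\,1_1\otimes\operatorname{tr}X$. The other three terms are $\bar abX$, $a\bar bX$ and $\delta|b|^2X$. So
$$L(X)=\lambda X+|a|^2\,1_1\otimes\operatorname{tr}X. \tag{5}$$

Let $t$ have $n$ leaves, and let $1\le i<n$. The binary addresses of leaves $i$ and $i+1$ consist of a common prefix followed by $01^{k}$ and $10^{j}$ respectively, for some $k=k_i(t)\geq 0$ and $j\ge0$. We claim that
$$\omega_{t,i}(X):=\Phi(t)^*(1_{2i-2}\otimes X\otimes1_{2n-2i-2})\Phi(t)=R^*L^k\big(L'^{\,j}(X)\big)R. \tag{6}$$

To see this, mark these two leaves and remove carets from the top of $t$. When a marked leaf is removed, move its mark to its parent.

- A caret with no marked leaf cancels, because $R^*R=1$.
- While $j>0$, prune the sibling subtree of the right marked leaf to a single leaf, and remove the resulting caret. This replaces $X$ by $L'(X)$ and lowers $j$ by one.
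- Then, while $k>0$, do the same at the left marked leaf. This replaces $X$ by $L(X)$ and lowers $k$ by one.

The marked leaves are now siblings. Removing their caret produces the scalar in (6), and the rest of the tree cancels.

Take $D=\delta vv^*-1_3$. Its third strand is vertical, so $L'(D)=D$. Since $\operatorname{tr}(vv^*)=1_2$, formula (5) gives $L(D)=\lambda D$. By (1),
$$R^*DR=\delta|a+\delta b|^2-1=(\delta^2-1)\lambda. \tag{7}$$
Therefore
$$\omega_{t,i}(D)=(\delta^2-1)\,\lambda^{k_i(t)+1}. \tag{8}$$
Put $\mu=1-\delta|b|^2$. Both $\lambda$ and $\mu$ are real and less than $1$, and the symmetry (3) exchanges them.

**Case 1: $\lambda$ or $\mu$ lies outside $\{0,-1\}$.** By symmetry, assume that $\lambda$ does. By (8), $\Phi(t)$ determines $k_1(t),\dots,k_{n-1}(t)$.

In the bracket expression for $t$, exactly $k_i(t)$ closing brackets immediately follow the $i$-th leaf, and there are $n-1$ closing brackets in total. So we know the word formed by the leaves and the closing brackets. This word is the postfix notation for $t$, which determines $t$. Hence the stabilizer is trivial.

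This case covers every chromatic choice with $\delta>\sqrt2$, since there $\lambda=-1/(\delta^2-1)$.

**Case 2: $\lambda=-1$ or $\mu=-1$.** By (7), $\lambda=-1$ is equivalent to $\delta|a+\delta b|^2=2-\delta^2$. Since $\delta\geq\sqrt2$, this holds exactly when $\delta=\sqrt2$ and $a=-\sqrt2\,b$. Lemma 2 then gives $\varphi(x_0x_1)=1$, so $x_0x_1$ fixes $\Omega$. The case $\mu=-1$ is the mirror image.

**Case 3: $\lambda=\mu=0$.** Here $|a|^2=|b|^2=\delta^{-1}$. Let $P=RR^*$, and let $E\in\mathrm{TL}(2,2)$ be the cup–cap diagram. Expanding $P$ gives
$$\operatorname{tr}P=|b|^21_2+\mu E=\delta^{-1}1_2.$$
By (5) and its mirror image, $L(P)=L'(P)=\delta^{-2}1_3$. So by (6), $\omega_{t,i}(P)$ equals $1$ if leaves $i$ and $i+1$ are siblings, and equals $\delta^{-2}$ otherwise.

If $\Phi(s)=\Phi(t)$ and $n\geq2$, then $s$ and $t$ therefore have a common pair of sibling leaves, and the fraction $t/s$ is not reduced. Hence the only reduced fraction fixing $\Omega$ is $\bullet/\bullet$. ∎
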